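# Beyond trees in the Gaussian many-help-one problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian quantization followed by binning is known to achieve the whole rate region of the quadratic Gaussian many-help-one problem when the sources form a Gauss–Markov tree. With three or more helpers, such covariance matrices have measure zero. We prove that the same scheme achieves the whole region on an open set of covariance matrices containing every nondegenerate tree. We also find the threshold for the Gaussian Körner–Marton problem of reproducing $X_1-cX_2$ at small distortion. The scheme is exactly optimal if $2\rho<\max(c,1/c)$ and strictly suboptimal if $2\rho>\max(c,1/c)$.

## 1. Problem and results

Let $(X_0,X)$ be centered Gaussian, with $X=(X_1,\dots,X_L)$ and $\Sigma_X=\operatorname{Cov}X\succ0$. Encoder $i\in\{0,\dots,L\}$ sees $n$ i.i.d. samples of $X_i$ and sends a message $W_i$ taking at most $e^{nR_i}$ values. The decoder estimates $X_0$. Write $R=(R_1,\dots,R_L)$, $R(S)=\sum_{i\in S}R_i$ and $W=(W_1,\dots,W_L)$. Let $D^*(R_0,R)$ be the least achievable mean squared error, in the usual closure sense. Logarithms are natural.

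For $\Lambda=\operatorname{diag}(\lambda_i)\succeq0$, put $U_i=\sqrt{\lambda_i}X_i+N_i$ with independent standard Gaussian noises. Define

$$f_S(\Lambda)=I(X_S;U_S|U_{S^c})=I(X;U)-I(X;U_{S^c}),$$

$$\mathcal A(R)=\{\Lambda: f_S(\Lambda)\le R(S)\text{ for all }S\subseteq[L]\}.$$

The Berger–Tung theorem [1] gives

$$D^*(R_0,R)\le D_G(R_0,R):=e^{-2R_0}\min_{\Lambda\in\mathcal A(R)}\operatorname{Var}(X_0|U).$$

### Previous results

The equality $D^*=D_G$ was proved for conditionally independent helpers by Oohama [2], and for the CEO problem also by Prabhakaran, Tse and Ramchandran [3]. Oohama [4] treated a class of trees (the TS condition), obtaining the sum rate and, under a monotonicity condition, the whole region. The strongest previous result for the whole region is due to Tavildar, Viswanath and Wagner [5]. It covers every source that embeds in a Gauss–Markov tree. They also gave a partial converse suggesting that the tree condition is fundamental.

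The basic non-tree case has $R_0=0$ and $X_0=X_1-cX_2$, where $X_1,X_2$ have unit variances and correlation $\rho\in(0,1)$. The case $c<0$ is solved in [6]. For $c>0$:

- Krithivasan and Pradhan [7] showed that lattice codes can beat $D_G$. For $c=1$ and small distortion, their sum rate is better when $\rho>3/5$.
- Wagner [8] improved their scheme and proved converses tight to within one bit.
- Yang and Xiong [9] proved sum-rate optimality of Berger–Tung coding when $c$ is small or large and the distortion is *above* a threshold.

### New results

Take a finite tree with root $o$ and childless vertices (leaves) $1,\dots,L$, none equal to $o$. Put $T_o=X_0$, with variance $\ell_o>0$. For every other vertex $v$, obtain $T_v$ from its parent's variable by adding independent Gaussian noise of variance $\ell_v>0$. If each $X_i$ is a nonzero multiple of $T_i$, we call $(X_0,X)$ a **nondegenerate tree source**. Oohama's TS sources with positive observation noises are examples.

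**Theorem 1.** The covariance matrix of every nondegenerate tree source has an open neighborhood, in the space of all $(L+1)\times(L+1)$ covariance matrices, on which

$$D^*(R_0,R)=D_G(R_0,R)\qquad\text{for all }R_0,R_1,\dots,R_L\ge0 .$$

The neighborhood does not depend on the rates. In particular, the theorem solves the CEO problem with sufficiently weakly correlated noises, whatever the signs of the correlations.

Any four variables in a Gauss–Markov tree satisfy $\rho_{ik}\rho_{jl}=\rho_{il}\rho_{jk}$ for some labeling. So for $L\ge3$, almost every source covered by Theorem 1 lies outside the class of [5].

The next two theorems have explicit hypotheses. In both, $R_0=0$ and the target is $X_0=Z=a^TX$. Write $X_{-i}=(X_j)_{j\in[L]\setminus\{i\}}$.

**Theorem 2.** Suppose all $a_i\ne0$ and, for some ordering of the encoders,

$$\operatorname{Var}(X_i\mid Z,X_1,\dots,X_{i-1})<\operatorname{Var}(X_i\mid X_{-i}),\qquad 1\le i<L. \tag{1}$$

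Then there is $D_0>0$ such that $D^*(0,R)=D_G(0,R)$ whenever $D^*(0,R)\le D_0$. Thus the whole rate region is determined exactly for every $D\le D_0$.

**Theorem 3.** Let $Z=X_1-cX_2$ with $c>0$, unit variances and correlation $\rho\in(0,1)$.

(a) If $2\rho<\max(c,1/c)$, the rate region equals the Gaussian Berger–Tung region for all sufficiently small $D$.

(b) If $2\rho>\max(c,1/c)$, there is $\gamma>0$ such that, for all sufficiently small $D$, the optimal sum rate is at least $\gamma$ below the Gaussian Berger–Tung sum rate, even with time sharing.

(c) If $c=1$ and $\rho\le1/5$, the optimal sum rate is $\frac12\log\frac{4(1-\rho^2-\rho D)}{D^2}$ for every $0<D\le2(1-\rho)$.

For $X_1-X_2$ the threshold is therefore $\rho=1/2$. We do not decide the case of equality, and the neighborhood in Theorem 1 is not explicit.

Some nondegeneracy is necessary in Theorem 1. Take $\rho>1/2$ and $X_0=\varepsilon(X_1-X_2)+N$ with $N$ independent noise. This is a degenerate tree at $\varepsilon=0$, while Theorem 3(b) gives $D^*\ne D_G$ for every $\varepsilon\neq0$.

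### Method and credit

We attach to any code a deficit $\psi$ whose gradient is an error covariance $\Delta$. For trees, the converse holds with slack proportional to $\psi$. Perturbing the covariance by $\varepsilon$ costs $O(\varepsilon)\operatorname{tr}\Delta$. The main step, Proposition 6, bounds $\operatorname{tr}\Delta$ by a multiple of $\psi$, uniformly over codes and blocklengths.

Estimation-based converses follow Wang, Chen and Wu [10]. Our deficit is a conditional log-Sobolev deficit, and we use its Föllmer-process representation as in Eldan, Lehec and Shenfeld [11]. Comparing two kinds of side information for one encoder has precedents in lossless modulo-sum coding [12, 13]. Theorem 3(a,b) is a lossy Gaussian counterpart of the binary threshold of Tsujino and Watanabe [14], whose achievability proof also compares Bhattacharyya exponents.

## 2. The deficit of a code

A block of samples is a matrix with $n$ columns. For such a random matrix $V$, put $[\![V]\!]=\frac1nE\,VV^T$ and $\|V\|^2=\operatorname{tr}[\![V]\!]$. Information quantities involving $W$ refer to blocks. Gaussian covariances and information quantities involving $U$ are per sample.

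Fix encoders $1,\dots,L$, a matrix $\Lambda$, and $s>0$ with $\Sigma:=\Sigma_X-sI\succ0$. Write $X=Y+\sqrt s\,N^\circ$, where $Y\sim N(0,\Sigma)$ and $N^\circ$ is independent standard noise. Put

$$k_i=1+s\lambda_i,\qquad \omega_i=\lambda_i/k_i\in[0,1/s],\qquad\Omega=\operatorname{diag}(\omega_i).$$

Then $U$ is an observation of $Y$ with precision $\Omega$, and $\Omega$ ranges in a compact set.

By *side information* we mean a memoryless variable $\mathcal S$, jointly Gaussian with $Y$, such that $(Y,\mathcal S)$ is independent of $(N^\circ,N)$. Let $M=E[Y|\mathcal S]$ and $K=\operatorname{Cov}(Y|\mathcal S)$. Every $0\preceq K\preceq\Sigma$ occurs, and comparable matrices can be realized by nested side information. Put

$$G=(I+K\Omega)^{-1},\qquad C(K)=GK=\operatorname{Cov}(Y|U,\mathcal S).$$

Then $dC=G\,dK\,G^T$, and

$$\operatorname{Var}(X_i|U,\mathcal S)=s/k_i+C(K)_{ii}/k_i^2. \tag{2}$$

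After discarding messages of probability zero, $p_i(w|y)=P(W_i=w|Y_i=y)$ is smooth and positive. Define

$$\sigma_i=\nabla_y\log p_i(W_i|Y_i)=s^{-1/2}E[N_i^\circ|W_i,Y_i],\qquad \xi=\sigma+\Omega Y .$$

Put $q_i=\|\sigma_i\|^2-\omega_i$ and $Q=\operatorname{diag}(q_i)$. Finally, set

$$\Delta(K)=[\![\,\xi-E[\xi|W,\mathcal S]\,]\!],$$

$$\psi(K)=\operatorname{tr}QC(K)+\log\det(I+K\Omega)-\tfrac2nI(Y;W|\mathcal S).$$

These depend on $\mathcal S$ only through $K$, because $M\sim N(0,\Sigma-K)$ is sufficient.

For $A\subseteq[L]$, let $C_A,\Delta_A,\psi_A$ be the same objects for the subsystem $(Y_A,W_A,U_A)$, with $\psi_\emptyset=0$. They depend only on the block $K_{AA}$, **even when $\mathcal S$ is built from sources outside $A$**. The next lemma and (2) apply to every subsystem.

**Lemma 1.** Let $\bar\sigma=E[\sigma|W,\mathcal S]$ and $g=E[\xi|W,\mathcal S]$.

(i) $E[Y|W,\mathcal S]=M+K\bar\sigma$. If $K\succ0$, this equals $C(K)(K^{-1}M+g)$. Moreover,

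$$[\![\bar\sigma]\!]=G^T(Q-\Delta(K))G+\Omega G. \tag{3}$$

(ii) $\Delta(0)=0$, $\psi(0)=0$ and $d\psi=\operatorname{tr}(\Delta\,dC)$.

(iii) If $K_1\preceq K_2$, then $\Delta(K_1)\preceq\Delta(K_2)$. With $C_j=C(K_j)$,

$$0\le\operatorname{tr}\Delta(K_1)(C_2-C_1)\le\psi(K_2)-\psi(K_1)\le\operatorname{tr}\Delta(K_2)(C_2-C_1).$$

(iv) If $K$ is block diagonal, then $\Delta(K)$ is the direct sum, and $\psi(K)$ the sum, of the corresponding quantities for the blocks.

(v) $\Delta(K)_{BB}\preceq\Delta_B(K)$. With $\Sigma_{B|B^c}=\operatorname{Cov}(Y_B|Y_{B^c})$,

$$\Delta_B(\Sigma_{B|B^c})\oplus0\preceq\Delta(\Sigma),\qquad\psi_B(\Sigma_{B|B^c})\le\psi(\Sigma).$$

*Proof.* Let $P_K(w|\cdot)$ be the convolution of $\prod_ip_i(w_i|\cdot)$ with $N(0,K)^{\otimes n}$. Then $\bar\sigma=\nabla\log P_K(W|M)$, and Gaussian integration by parts gives $E[Y|W,\mathcal S]=M+K\bar\sigma$. Hence $g=\Omega M+(I+\Omega K)\bar\sigma$, which gives the second formula in (i).

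Given $Y$, the $\sigma_i$ are independent and centered. Therefore

$$[\![\xi]\!]=Q+\Omega+\Omega\Sigma\Omega,\qquad[\![g]\!]=\Omega(\Sigma-K)\Omega+(I+\Omega K)[\![\bar\sigma]\!](I+K\Omega).$$

Their difference is $\Delta(K)$, which proves (3).

For (ii), differentiate $H(W|\mathcal S)=-E\sum_wP_K(w|M)\log P_K(w|M)$, using the heat equation for both $P_K$ and the law of $M$. This gives the de Bruijn identity

$$\tfrac2n\,dH(W|\mathcal S)=\operatorname{tr}([\![\bar\sigma]\!]\,dK).$$

Differentiation and continuity are justified up to singular $K$ or $\Sigma-K$. Indeed, $P_K$ has bounded derivatives, $\log P_K$ grows at most quadratically, and $|\nabla P_K|^2/P_K\le nL/s$. Now use (3), the identity $I(Y;W|\mathcal S)=H(W|\mathcal S)-H(W|Y)$, and $d\log\det(I+K\Omega)=\operatorname{tr}(\Omega G\,dK)$.

Conditioning reduces error covariance, so integrating (ii) along a segment gives (iii). Part (iv) follows from conditional independence of the blocks given $\mathcal S$. For (v), first discard $W_{B^c}$. For the last two claims, apply (iii) and (iv) with $\mathcal S=Y_{B^c}$. ∎

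## 3. Using the rate constraints

The set $\mathcal A(R)$ is compact, since $f_{\{i\}}\ge\frac12\log(1+\lambda_i\operatorname{Var}(X_i|X_{-i}))$. Hence $D_G$ is right-continuous in the rates. It therefore suffices to prove each converse for a single code with all $R_i>0$.

For $\mu\in[0,\infty)^L$, put $A_t=\{i:\mu_i\le t\}$ and $\mu_{\max}=\max_i\mu_i$. Consider the conditions

$$\mu\cdot R\le\int_0^\infty f_{A_t^c}(\Lambda)\,dt, \tag{4}$$

$$b_i=\int_0^\infty\Big[\operatorname{Var}(X_i|U)-\mathbf 1_{\{i\in A_t\}}\operatorname{Var}(X_i|U_{A_t})\Big]dt\qquad(i\in[L]). \tag{5}$$

The integrands vanish for $t\ge\mu_{\max}$. For an index with $\mu_i=\mu_{\max}$, equation (5) reads

$$b_i=\mu_{\max}\operatorname{Var}(X_i|U). \tag{6}$$

**Lemma 2.** Let all $R_i>0$, and let $\Lambda$ maximize a smooth function $F$ on $\mathcal A(R)$. Suppose $b_i:=2\,\partial F/\partial\lambda_i\ge0$ at $\Lambda$ for every $i$. Then some $\mu$ satisfies (4) and (5).

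*Proof.* The Fritz John conditions give multipliers $w_0\geq 0$ and $w_S\ge0$, not all zero, with $w_S$ supported on nonempty tight sets. They satisfy

$$\sum_Sw_S\,\partial_if_S\ge w_0\,\partial_iF,\quad\text{with equality if }\lambda_i>0. \tag{7}$$

A nonempty tight set has $\Lambda_S\ne0$. Also

$$f_S(t\Lambda)=\tfrac12\log\det\!\Big(I+\Lambda_S\big[(\Sigma_X^{-1}/t+0\oplus\Lambda_{S^c})^{-1}\big]_{SS}\Big)$$

then has positive derivative at $t=1$. Multiplying (7) by $\lambda_i$ and summing shows that $w_0>0$. Normalize $w_0=1$ and put $\mu_i=\sum_{S\ni i}w_S$.

The function $S\mapsto f_S$ is supermodular, so its Lovász extension is concave and positively homogeneous [15]. Thus $\int f_{A_t^c}\,dt\ge\sum_Sw_Sf_S$ on the whole orthant. At $\Lambda$ equality holds, because

$$\int f_{A_t^c}\,dt\le\int R(A_t^c)\,dt=\mu\cdot R=\sum_Sw_Sf_S .$$

This proves (4). It also shows that the difference of the two functions is minimized at $\Lambda$. So (7) remains true with $\int f_{A_t^c}\,dt$ in place of $\sum_S w_Sf_S$.

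Since $2\partial_iI(X;U_A)=\mathbf 1_{\{i\in A\}}\operatorname{Var}(X_i|U_A)$, the integral in (5) is at least $b_i$, with equality if $\lambda_i>0$. If $\lambda_i=0$, no tight set contains $i$, because $f_S=f_{S\setminus i}\le R(S\setminus i)<R(S)$. Then $\mu_i=0$, and the integral is at most $0\le b_i$. So equality holds in this case too. ∎

**Lemma 3.** Under (4) and (5), every code of rates $R$ satisfies

$$\sum_ik_i^2q_ib_i\le\int_0^\infty\big[\psi(\Sigma)-\psi_{A_t}(\Sigma)\big]dt\le\mu_{\max}\psi(\Sigma).$$

*Proof.* The Gaussian maximum entropy bound gives

$$\tfrac2nH(W_i|Y_i)=\tfrac2nI(N_i^\circ;W_i|Y_i)\ge-\log(1-s\|\sigma_i\|^2)=\log k_i-\log(1-sk_iq_i).$$

So $\frac2nH(W_i|Y_i)=\log k_i+sk_iq_i+\pi_i$ with $\pi_i\ge0$.

Next, $H(W_A)=I(Y_A;W_A)+\sum_{i\in A}H(W_i|Y_i)$. The definition of $\psi_A$ and (2) then give

$$\tfrac2nH(W_A)=2I(X;U_A)+\sum_{i\in A}\big[k_i^2q_i\operatorname{Var}(X_i|U_A)+\pi_i\big]-\psi_A(\Sigma).$$

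Insert this in $nR(A_t^c)\ge H(W)-H(W_{A_t})$ and integrate over $t$. Use (4) and (5), and drop the term $\sum_i\mu_i\pi_i\ge0$. ∎

## 4. A tree inequality

Consider a tree model $(T_v)$ as in Section 1. In this section $U$ observes its leaves with precision $\Omega$. Let $\Sigma^\circ$ be the covariance of the leaves and $K^\circ$ their covariance given $T_o$.

Regard the edge above $v$ as an interval of length $\ell_v$, including an extra edge above $o$. Extend $T$ to a Brownian motion on this metric tree, started from zero at the top. Let $x=(v,r)$ be the point at distance $r$ above $v$, and let $B_x=B_v$ be the set of leaves below it. Write $x\le z$ if $x$ is below $z$. The covariance $K_x$ of $T_{B_x}$ given $T_x$ satisfies

$$K_{(v,r)}=K_v+r\mathbf 1\mathbf 1^T,\qquad K_v=\bigoplus_{w\text{ child of }v}K_{(w,\ell_w)},$$

with $K_v=0$ at a leaf.

For $x\le z$, let $\alpha_A(x,z)$ be the coefficient of $T_z$ in $E[T_x|T_z,U_A]$. By the Markov property, it is multiplicative along paths. With matrices restricted to $A\cap B_x$, Gaussian conditioning gives

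$$u_x^A:=(I+K_x\Omega)^{-1}\mathbf 1=(\alpha_A(i,x))_{i\in A\cap B_x},\qquad\alpha_A(v,(v,r))=\frac1{1+rJ},$$

where $J=\mathbf 1^T\Omega u_v^A\ge0$. In particular, all $\alpha_A$ are positive. We omit $A$ when $A=[L]$.

On one edge, $\operatorname{Var}(T_v|T_{(v,r)},U_A)=r/(1+rJ)=\int_0^r(1+tJ)^{-2}dt$. The law of total variance then gives

$$\operatorname{Var}(T_x|U_A)=\int_{z\ge x}\alpha_A(x,z)^2dz,\qquad\operatorname{Var}(T_x|U,T_o)=\int_{x\le z\le o}\alpha(x,z)^2dz, \tag{8}$$

the second formula for $x\le o$.

**Lemma 4.** Suppose $\Sigma^\circ\preceq\Sigma$. Let $(A_t)$ be an increasing family of sets and $0\le t_0\le1$. If

$$\int_0^{t_0}\mathbf 1_{\{i\in A_t\}}C_{A_t}(\Sigma^\circ)_{ii}\,dt\ge C(K^\circ)_{ii}\quad\text{for every }i, \tag{9}$$

then $\int_0^{t_0}\psi_{A_t}(\Sigma^\circ)\,dt\ge\psi(K^\circ)$.

*Proof.* Put $e_A(x)=(u_x^A)^T\Delta_{A\cap B_x}(K_x)\,u_x^A$. Along an edge, $dC/dr=uu^T$. By Lemma 1(ii,iv), $\psi_A(\Sigma^\circ)$ is the integral of $e_A$ over the metric tree. Likewise $\psi(K^\circ)$ is the integral of $e$ over the part below $o$.

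By Lemma 1(iii), the function

$$r\mapsto e_A(v,r)/\alpha_A(v,(v,r))^2=(u_v^A)^T\Delta_{A\cap B_v}(K_{(v,r)})\,u_v^A$$

is continuous and nondecreasing. On each edge, let $\nu_A$ be its Stieltjes measure multiplied by $\alpha_A(v,(v,r))^2$. Then $\nu_A\ge0$, and $\nu_A=\nu$ on every edge with $B_v\subseteq A$.

At a leaf $e_A=0$. At any other vertex, $e_A(v,0)=\sum_we_A(w,\ell_w)$ over its children, by Lemma 1(iv). Induction from the leaves gives

$$e_A(z)=\int_{x\le z}\alpha_A(x,z)^2\,\nu_A(dx).$$

By Fubini's theorem and (8),

$$\psi_A(\Sigma^\circ)=\int\operatorname{Var}(T_x|U_A)\,\nu_A(dx),\qquad\psi(K^\circ)=\int_{x\le o}\operatorname{Var}(T_x|U,T_o)\,\nu(dx).$$

It therefore suffices to show, for $x\le o$, that

$$\int_0^{t_0}\mathbf 1_{\{B_x\subseteq A_t\}}\operatorname{Var}(T_x|U_{A_t})\,dt\ge\operatorname{Var}(T_x|U,T_o). \tag{10}$$

Choose a leaf $i\in B_x$ that enters the family last, so that $i\in A_t$ if and only if $B_x\subseteq A_t$. Put $v_0=\operatorname{Var}(T_i|T_x,U_{B_x})$. Whenever $i\in A_t$,

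$$C_{A_t}(\Sigma^\circ)_{ii}=v_0+\alpha(i,x)^2\operatorname{Var}(T_x|U_{A_t}).$$

Also $C(K^\circ)_{ii}=v_0+\alpha(i,x)^2\operatorname{Var}(T_x|U,T_o)$. Since $t_0\le1$, (9) implies (10). ∎

## 5. Rigidity near a tree

Fix a nondegenerate tree source, rescaled so that $X_i=T_i$. Fix $0<s<\min_{i\in[L]}\ell_i$. For all nearby sources, $\operatorname{Cov}(X|X_0)\succ sI$. So $Y$ can be chosen so that $X_0$ is side information. In this section and the next,

$$K=\operatorname{Cov}(Y|X_0)\succ0.$$

At the tree source itself, $(X_0,Y)$ is a nondegenerate tree source whose leaf edges are shortened by $s$.

We first couple two posterior samples so that their Gaussian parts cancel.

**Lemma 5.** Let $C=C(K)$. There are random matrices $Y,Y',\delta$ such that $(W,X_0,Y)$ and $(W,X_0,Y')$ both have the original joint law and

$$\|Y-Y'-C\delta\|^2+\|\xi-\xi'-\delta\|^2+\big|\,\|\delta\|^2-2\operatorname{tr}\Delta(K)\big|=O(\psi(K)).$$

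Here $\xi'=\xi(W,Y')$. The implied constant depends only on bounds for the operator norms of $C$ and $C^{-1}$.

*Proof.* Let $O_t=tY+\beta_t$, where $\beta$ is an independent Brownian bridge whose columns are independent with covariance $t(1-t)C$. Let $\mathcal F_t$ be generated by $W$, $X_0$ and $O_{[0,t]}$. Put $g_t=E[\xi|\mathcal F_t]$ and $M=E[Y|X_0]$.

The endpoint $O_t$ is sufficient for the path $O_{[0,t]}$. The conditional mean $M_t$ and covariance $K_t$ of $Y$ given $(X_0,O_t)$ satisfy

$$K_t^{-1}=K^{-1}+\tfrac t{1-t}C^{-1},\qquad K_t^{-1}M_t=K^{-1}M+\tfrac1{1-t}C^{-1}O_t .$$

Thus $C(K_t)=(1-t)C$. Lemma 1(i,ii) gives

$$E[Y|\mathcal F_t]=O_t+(1-t)C(K^{-1}M+g_t),\qquad\psi(K)=\int_0^1\|C^{1/2}(\xi-g_t)\|^2dt. \tag{11}$$

Given $Y$, the process $O$ has drift $(Y-O_t)/(1-t)$. By the innovations theorem and (11),

$$\mathsf B_t=O_t-\int_0^tC(K^{-1}M+g_r)\,dr$$

is an $(\mathcal F_t)$-Brownian motion with covariance $C$ per column. In particular, it is independent of $(W,X_0)$.

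Put $\zeta=g_{1/2}$, $\Gamma_1=\mathsf B_{1/2}$ and $\Gamma_2=\mathsf B_1-\mathsf B_{1/2}$. The integrand in (11) is nonincreasing, and $O_1=Y$. Hence

$$\|\xi-\zeta\|^2+\|Y-CK^{-1}M-\Gamma_1-\Gamma_2-C\zeta\|^2=O(\psi(K)). \tag{12}$$

Now take two copies $(\Gamma,\zeta)$ and $(\Gamma',\zeta')$ of $(\Gamma_1,\zeta)$, conditionally independent given $(W,X_0)$. Both

$$(W,X_0,\Gamma,\zeta,\Gamma')\quad\text{and}\quad(W,X_0,\Gamma',\zeta',\Gamma)$$

have the law of $(W,X_0,\Gamma_1,\zeta,\Gamma_2)$. This is because, in each tuple, the last entry is independent of the others and has law $N(0,C/2)^{\otimes n}$.

Sample $Y$ from its conditional law given the first tuple, and $Y'$ given the second. Put $\delta=\zeta-\zeta'$. The sum $\Gamma+\Gamma'$ is common to both samples, so (12) gives the first two bounds. Finally,

$$\|\delta\|^2=2\|g_{1/2}-g_0\|^2=2\operatorname{tr}\Delta(K)-2\|\xi-\zeta\|^2.\qquad∎$$

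**Proposition 6.** There are a neighborhood of the tree source and a constant $c_1$ such that

$$\operatorname{tr}\Delta(K)\le c_1\,\psi(\Sigma)$$

for every source in the neighborhood, every $\Lambda$, every $n$ and all encoders.

*Proof.* Suppose not. Then there is a sequence of sources converging to the tree source, with codes and matrices $\Lambda$, such that

$$\chi^2:=\operatorname{tr}\Delta(K)>0,\qquad\psi(K)\le\psi(\Sigma)=o(\chi^2).$$

Apply Lemma 5, and pass to a subsequence along which $\Omega$ and $[\![\delta]\!]/\chi^2$ converge. Let $\bar\delta$ be a random vector in $\mathbb R^L$ whose second-moment matrix is the latter limit. Then $E|\bar\delta|^2=2$.

In the limiting tree model for $(X_0,Y)$, with $U$ of the limiting precision $\Omega$, define

$$d_v=\operatorname{Cov}(T_v,Y|U,X_0)\,\bar\delta .$$

Clearly $d_o=0$. We show that if $v$ has parent $p$ and $d_p=0$, then

$$d_v=0\quad\text{and}\quad u_v^T\bar\delta_{B_v}=0. \tag{13}$$

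Induction down the tree then gives $\bar\delta_i=0$ at every leaf, a contradiction. Write $B=B_v$.

*Step 1: side information that determines $\xi_B$.* In the limiting model, let $S=T_p-\kappa T_v$ with $\kappa>0$ small. By the Markov property,

$$\operatorname{Cov}(Y_B|S)=K_v+r_\kappa\mathbf 1\mathbf 1^T,\qquad\Sigma_{B|B^c}=K_v+\big(\ell_v+\operatorname{Var}(T_p|Y_{B^c})\big)\mathbf 1\mathbf 1^T,$$

where $r_\kappa=\operatorname{Var}(T_v|S)\to\ell_v$ as $\kappa\to0$. Nondegeneracy gives $\operatorname{Var}(T_p|Y_{B^c})>0$. So for small $\kappa$,

$$0\prec\operatorname{Cov}(Y_B|S)\preceq\Sigma_{B|B^c}.$$

Write $S=\phi_0X_0+\phi^TY+N'$ with $N'$ independent Gaussian noise. Use this same formula to define $S$ for every source in the sequence. Fix $\eta>0$, and let $\tilde S$ be $Y_B$ plus independent Gaussian noise of covariance $I/\eta$. Put

$$\hat K=\operatorname{Cov}(Y_B|S,\tilde S),\qquad\hat C=C_B(\hat K).$$

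In the limit, $\hat K\prec\Sigma_{B|B^c}$ strictly. So along the tail of the sequence, $C_B(\Sigma_{B|B^c})-\hat C$ is bounded below by a fixed positive multiple of $I$. Lemma 1(iii,v) gives

$$\operatorname{tr}\Delta_B(\hat K)=O(\psi(\Sigma))=o(\chi^2). \tag{14}$$

*Step 2: monotonicity of the posterior mean.* Let

$$h=\hat K^{-1}E[Y_B|S,\tilde S]=\beta S+\eta\tilde S,\qquad\beta=\operatorname{Cov}(Y_B|S)^{-1}\frac{\operatorname{Cov}(Y_B,S)}{\operatorname{Var}S}.$$

For fixed $W_B$, the mean $m=E[Y_B|W_B,h]$ is the gradient in $h$ of a log-Laplace transform, which is convex. So $m$ is a monotone map of $h$. By Lemma 1(i) and (14),

$$\|m-\hat C(h+\xi_B)\|=o(\chi).$$

Form $(h,m)$ and $(h',m')$ from the two samples of Lemma 5, using the same auxiliary noises for both. Then $h-h'=H(Y-Y')$, where $Hy=\beta\phi^Ty+\eta y_B$. The two samples share $W_B$, so

$$0\le\tfrac1nE\langle m-m',h-h'\rangle=\tfrac1nE\langle\hat C(HC\delta+\delta_B),HC\delta\rangle+o(\chi^2).$$

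Divide by $\chi^2$, pass to the limit along the sequence, and then let $\eta\to0$. With $d=\phi^TC\bar\delta$, we obtain

$$E\big[(\beta d+\bar\delta_B)^T\hat C\beta\,d\big]\ge0, \tag{15}$$

where now $\hat C=C_B(K_v+r_\kappa\mathbf 1\mathbf 1^T)$.

*Step 3: evaluation in the tree.* We have $E[Y_B|S]=\gamma_\kappa S\mathbf 1$, with $\gamma_\kappa\to1$ as $\kappa\to0$. So $\beta$ stays bounded, and

$$\hat C\beta=\frac{\gamma_\kappa}{1+r_\kappa\mathbf 1^T\Omega u_v}\,u_v$$

is a positive multiple of $u_v$. With $y=u_v^T\bar\delta_B$, inequality (15) becomes

$$E[dy]+(\beta^Tu_v)E[d^2]\ge0.$$

Since $\phi^TC=\operatorname{Cov}(S,Y|U,X_0)$, we have $d=d_p-\kappa d_v$. Conditioning on $T_p$ gives

$$d_v=\alpha(v,p)\,d_p+c_v\,y,\qquad c_v=\operatorname{Var}(T_v|U,T_p)>0.$$

As $d_p=0$, it follows that $d=-\kappa c_vy$. Therefore

$$\big(-\kappa c_v+\kappa^2c_v^2\,\beta^Tu_v\big)E[y^2]\ge0 .$$

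For small $\kappa$ this forces $y=0$, and hence $d_v=0$. This proves (13). ∎

## 6. Proof of Theorem 1

Let $\Sigma^*,K^*$ be the values of $\Sigma,K$ at the tree source. Consider a source in the neighborhood of Proposition 6 for which $\Sigma-\Sigma^*$ and $K-K^*$ have operator norm at most $\varepsilon$. All constants below are independent of the rates, the code and sufficiently small $\varepsilon$.

Let $\Lambda$ maximize $F=I(X_0;U)$ on $\mathcal A(R)$. Then

$$b_i=\operatorname{Var}(X_i|U)-\operatorname{Var}(X_i|U,X_0).$$

Take $\mu$ from Lemma 2. By (6), $\mu_{\max}<1$. The definition of $\psi$, equation (2) and Lemma 3 give

$$\tfrac2nI(X_0;W)-2I(X_0;U)=\sum_ik_i^2q_ib_i-\psi(\Sigma)+\psi(K)\le\psi(K)-\int_0^1\psi_{A_t}(\Sigma)\,dt. \tag{16}$$

We show that the right side is nonpositive.

*Uniform slack.* At the tree source, $C(\Sigma^*)_{ii}-C(K^*)_{ii}=\alpha(i,o)^2\operatorname{Var}(T_o|U)>0$. Since $\Omega$ ranges in a compact set, there are $c_2,c_3>0$ such that, for small $\varepsilon$ and all $\Omega$,

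$$C(K)_{ii}\ge c_2,\qquad C(\Sigma)_{ii}-C(K)_{ii}\ge c_2,\qquad\Sigma_{ii}\le c_3 .$$

Equation (5) says that $\int_{\mu_i}^1\operatorname{Var}(X_i|U_{A_t})\,dt=\operatorname{Var}(X_i|U,X_0)$. By (2), this is equivalent to

$$m_i:=\int_{\mu_i}^1C_{A_t}(\Sigma)_{ii}\,dt-C(K)_{ii}=sk_i\mu_i .$$

So $m_i\ge s\mu_i$. Also $C_{A_t}(\Sigma)_{ii}\ge C(\Sigma)_{ii}$, so $m_i\ge c_2-c_3\mu_i$. Together these give

$$m_i\ge c_4:=\frac{sc_2}{s+c_3}.$$

Applying $m_i\ge0$ to an index with $\mu_i=\mu_{\max}$ gives $1-\mu_{\max}\ge c_2/c_3$. Put $\theta=c_4/(2c_3)$. Then $A_t=[L]$ for $t\ge1-\theta$, and

$$\int_{\mu_i}^{1-\theta}C_{A_t}(\Sigma)_{ii}\,dt\ge C(K)_{ii}+c_4/2. \tag{17}$$

*Comparison with a smaller tree.* Put $\Sigma^\circ=\Sigma^*-\varepsilon I\preceq\Sigma$ and $K^\circ=K^*-\varepsilon I\preceq K$. These matrices come from the same tree with leaf edges shortened by $\varepsilon$. The maps $C_A$ are Lipschitz uniformly in $\Omega$. So for small $\varepsilon$, (17) implies (9) with $t_0=1-\theta$. Lemma 4 and monotonicity give

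$$\psi(K^\circ)\le\int_0^1\psi_{A_t}(\Sigma)\,dt-\theta\,\psi(\Sigma).$$

Lemma 1(iii) and Proposition 6 give

$$\psi(K)-\psi(K^\circ)\le\operatorname{tr}\Delta(K)\big(C(K)-C(K^\circ)\big)\le c_5\,\varepsilon\,\psi(\Sigma).$$

If $\varepsilon\le\theta/c_5$, the right side of (16) is therefore nonpositive. Hence $I(X_0;W)\le nI(X_0;U)$.

Finally, $I(X_0;W_0,W)\le nR_0+I(X_0;W)$. By the Gaussian rate-distortion bound, the distortion is at least

$$\operatorname{Var}(X_0)\,e^{-2R_0-2I(X_0;U)}=D_G(R_0,R).\qquad∎$$

## 7. Converses for linear functions

Let $Z=a^TX$ and $d=\operatorname{Var}(Z|U)$. For $F=-d/2$ we have $b_i=\operatorname{Cov}(X_i,Z|U)^2$. Put

$$u=(I+\Sigma\Omega)^{-1}\Sigma_Xa,\qquad\tau=u^T\Delta(\Sigma)u .$$

Since $I+\Sigma\Omega=(I+\Sigma_X\Lambda)\operatorname{diag}(k_i)^{-1}$, we have $u_i=k_i\operatorname{Cov}(X_i,Z|U)$. Thus $u^TQu=\sum_ik_i^2q_ib_i$.

With no side information, $E[X|W]=\Sigma\bar\sigma+s\bar\sigma=\Sigma_X\bar\sigma$. By (3) and Lemma 3, whenever (4) and (5) hold,

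$$\|Z-E[Z|W]\|^2=d-u^TQu+\tau\ge d+\tau-\mu_{\max}\psi(\Sigma). \tag{18}$$

### Proof of Theorem 2

Let $C=C(\Sigma)$. For $0\le j\le L-1$, let $P_j$ be the matrix with columns $u,e_1,\dots,e_j$, where the $e_i$ are coordinate vectors. Put

$$K_j=\operatorname{Cov}(Y\mid P_j^TC^{-1}Y),\qquad K_{-1}=\Sigma .$$

These matrices decrease with $j$.

At $\Omega=I/s$ we have $u=sa$ and $sC^{-1}=I+s\Sigma^{-1}$. At this value of $\Omega$, as $s\to0$,

$$(K_{i-1})_{ii}\to\operatorname{Var}(X_i|Z,X_1,\dots,X_{i-1}),\qquad\operatorname{Var}(Y_i|Y_{-i})\to\operatorname{Var}(X_i|X_{-i}).$$

By (1), we can fix a small $s$ and a compact neighborhood $\mathcal N$ of $I/s$ such that, for all $\Omega\in\mathcal N$, every $u_i$ is nonzero and

$$(K_{i-1})_{ii}\le\operatorname{Var}(Y_i|Y_{-i})\qquad(1\le i<L).$$

In particular, $P_{L-1}$ is invertible, so $K_{L-1}=0$.

For $1\le i\le j$, Lemma 1(iii,v) gives

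$$\Delta(K_{j-1})_{ii}\le\Delta_{\{i\}}\big((K_{i-1})_{ii}\big)\le\Delta_{\{i\}}\big(\operatorname{Var}(Y_i|Y_{-i})\big)\le\tau/u_i^2 .$$

Also $u^T\Delta(K_{j-1})u\le\tau$. Gaussian conditioning gives, uniformly on $\mathcal N$,

$$C(K_{j-1})-C(K_j)\preceq C-C(K_j)=P_j(P_j^TC^{-1}P_j)^{-1}P_j^T\preceq c_6P_jP_j^T .$$

Sum the upper bound of Lemma 1(iii) over $j=0,\dots,L-1$. This yields $\psi(\Sigma)\le c_7\tau$ for all codes and all $\Omega\in\mathcal N$.

Now let $\Lambda$ minimize $d$ on $\mathcal A(R)$, and take $\mu$ from Lemma 2. By (6) and Cauchy–Schwarz, $\mu_{\max}\le d$.

As $\min_iR_i\to\infty$ we have $d\to0$, because the choice $I(X_i;U_i)=R_i$ is feasible. Moreover

$$d\ge\frac{a_i^2}{(\Sigma_X^{-1})_{ii}+\lambda_i},$$

so all $\lambda_i\to\infty$ and $\Omega\to I/s$. Hence, when all rates exceed some constant, $\Omega\in\mathcal N$ and $c_7d\le1$. Then (18) shows that every code has distortion at least $d=D_G(0,R)$.

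Finally, revealing $X_{-i}$ to the decoder gives $D^*(0,R)\ge a_i^2\operatorname{Var}(X_i|X_{-i})e^{-2R_i}$. So all rates exceed that constant once $D^*(0,R)$ is small enough. ∎

### Proof of Theorem 3(a)

Replace $X_2$ by $-cX_2$, so that $Z=X_1+X_2$. Put $z=(1,-1)^T$ and

$$\Theta=\Sigma_X^{-1}=\frac1{1-\rho^2}\begin{pmatrix}1&\rho/c\\ \rho/c&1/c^2\end{pmatrix}.$$

Then $\operatorname{Var}(X_i|Z)=1/z^T\Theta z$ and $\operatorname{Var}(X_i|X_{-i})=1/\Theta_{ii}$. Moreover,

$$z^T\Theta z-\min_i\Theta_{ii}=\frac{\max(c,1/c)-2\rho}{c(1-\rho^2)}. \tag{19}$$

If this is positive, (1) holds for one of the two orderings. ∎

### Proof of Theorem 3(c)

Use the original coordinates, with $Z=X_1-X_2$. Take $\Lambda=\lambda I$, and suppose $R_1+R_2\le I(X;U)$. By symmetry, (4) and (5) hold with $\mu_1=\mu_2=b_1/\operatorname{Var}(X_1|U)$.

Choose $s=(1+\rho)/3$. Put $e_\pm=(1,\pm1)^T/\sqrt2$, $k=1+s\lambda$ and $v(x)=x/(1+\lambda x)$. Then

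$$\Sigma=(1-\rho-s)\,e_-e_-^T+2s\,e_+e_+^T,$$

and $\rho\le1/5$ gives $sI\preceq\Sigma$.

Let $\tau_0=e_-^T\Delta(\Sigma)e_-$ and $K=2s\,e_+e_+^T$. Both diagonal entries of $K$ equal $s$, so Lemma 1 gives

$$\operatorname{tr}\Delta(K)\le\Delta_{\{1\}}(s)+\Delta_{\{2\}}(s)=2\,e_-^T\Delta(sI)e_-\le2\tau_0 .$$

The map $C$ sends an eigenvalue $x-s$ to $k^2(v(x)-v(s))$. Apply Lemma 1(iii) to $0\preceq K\preceq\Sigma$, and use $v(3s)\le3v(s)$:

$$\begin{aligned}\psi(\Sigma)&\le k^2\tau_0\big[v(1-\rho)-v(s)+2(v(3s)-v(s))\big]\\&\le k^2\tau_0\big[v(1-\rho)+v(1+\rho)\big]=2k^2\tau_0\operatorname{Var}(X_1|U).\end{aligned}$$

Thus $\mu_{\max}\psi(\Sigma)\le2k^2b_1\tau_0=\tau$. By (18), the distortion is at least $d=2v(1-\rho)$.

Berger–Tung coding achieves this distortion at sum rate

$$I(X;U)=\tfrac12\log\big[(1+\lambda(1-\rho))(1+\lambda(1+\rho))\big].$$

Eliminating $\lambda$ gives the stated formula. ∎

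## 8. Proof of Theorem 3(b)

Use the coordinates of (19). Then $Z=X_1+X_2$, $\Theta_{12}>0$ and $z^T\Theta z<\min_i\Theta_{ii}$.

**Gaussian schemes.** For any $\Lambda$, put $P=\Theta+\Lambda$ and $r=\Theta_{12}/\sqrt{P_{11}P_{22}}\le\rho$. The distortion satisfies $d\ge1/P_{ii}$, so $r\le\Theta_{12}d$. Also

$$d=\frac{P_{11}+P_{22}-2\Theta_{12}}{\det P}\ge\frac{2(1-r)}{\sqrt{\det P}}.$$

Hence

$$I(X;U)\ge h(X)-\log(\pi ed)-\frac{\Theta_{12}\,d}{1-\rho}. \tag{20}$$

The right side is convex and decreasing in $d$, so the bound survives time sharing.

**Folding the sources.** For $t>2$, put

$$T_i=\mathbf 1_{\{|X_i-t/2|\le1\}},\qquad V_i=X_i-tT_i .$$

Then $Z=V_1+V_2+t(T_1+T_2)$. The map $X\mapsto(V,T)$ is an injective piecewise translation, so $h(V)=h(X)-H(T|V)$. We claim that for large $t$,

$$2\gamma:=H(T|V)-2H(T_1+T_2|V)>0. \tag{21}$$

Let $\varphi$ be the density of $X$. The joint density $p(v,j)$ of $(V,T)$ is either $\varphi(v+tj)$ or zero.

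Suppose both coordinates of $v$ lie within $1$ of $-t/2$. Then $j=(1,0)$ and $j=(0,1)$ are both possible, and they correspond to points $\pm tz/2+O(1)$. The entropy of a distribution is at least the smaller of any two of its probabilities. Therefore

$$H(T|V)\ge\exp\big(-t^2z^T\Theta z/8-O(t)\big).$$

In the other direction, every distribution satisfies

$$H(p)\le2\sum_j\sqrt{p_j}\,(1-\sqrt{p_j})\le2\sum_{j\ne j'}\sqrt{p_jp_{j'}}.$$

Also

$$\int\sqrt{\varphi(v+tj)\,\varphi(v+tj')}\,dv=\exp\big(-t^2(j-j')^T\Theta(j-j')/8\big).$$

There are ten ordered pairs $j,j'\in\{0,1\}^2$ with different coordinate sums. For each of them, $j-j'$ is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. By subadditivity of the square root,

$$H(T_1+T_2|V)\le20\exp\big(-t^2\min_i\Theta_{ii}/8\big).$$

This proves (21). Fix such a $t$.

**The code.** We use the Ahlswede–Han combination [16] of Berger–Tung and Körner–Marton coding [17], in the following form. Let $(S_1,S_2)$ be a finite-alphabet source. Let $U_1-S_1-S_2-U_2$ be a finite-valued Markov chain, and let $T_i\in\mathbb F_3$ be a function of $S_i$. At any sum rate above

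$$I(S;U)+2H(T_1+T_2|U),$$

the decoder can recover, with probability tending to one, the sequence $T_1+T_2$ and sequences $U_1,U_2$ jointly typical with the source. Indeed, Berger–Tung coding delivers $U$. The encoders then apply the same random linear hash to $T_1$ and $T_2$. The decoder adds the hashes and decodes with side information $U$.

Take $S_i=(\bar V_i,T_i)$, where $\bar V_i$ is a finite quantization of $V_i$. Let $U_i$ be a finite quantization of $\bar V_i+N_i$, with $N_1,N_2$ independent Gaussian noises. As $D\to0$, choose all quantization errors to be $o(\sqrt D)$ in $L^2$.

The integer sum $T_1+T_2\in\{0,1,2\}$ is determined by its value in $\mathbb F_3$. So the decoder can output $U_1+U_2+t(T_1+T_2)$. This achieves distortion at most $D$ with $\operatorname{Var}N_i=(1-o(1))D/2$. The quantized variables are bounded, so decoding errors contribute nothing as $n\to\infty$.

Both $\bar V+N$ and $U$ converge to $V$ in $L^2$. Under this convergence, differential entropy is upper semicontinuous and mutual information is lower semicontinuous. The sum rate is therefore at most

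$$h(V)-\log(\pi eD)+2H(T_1+T_2|V)+o(1)=h(X)-\log(\pi eD)-2\gamma+o(1).$$

Comparison with (20) completes the proof. ∎

## References

1. T. Berger, "Multiterminal source coding," in *The Information Theory Approach to Communications*, Springer, 1978; S.-Y. Tung, Ph.D. thesis, Cornell University, 1978.
2. Y. Oohama, "Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder," *IEEE Trans. Inf. Theory* 51, 2005.
3. V. Prabhakaran, D. Tse, K. Ramchandran, "Rate region of the quadratic Gaussian CEO problem," *Proc. ISIT*, 2004.
4. Y. Oohama, "Many-help-one problem for Gaussian sources with a tree structure on their correlation," arXiv, January 2009.
5. S. Tavildar, P. Viswanath, A. B. Wagner, "The Gaussian many-help-one distributed source coding problem," *IEEE Trans. Inf. Theory* 56, 2010; arXiv:0805.1857.
6. A. B. Wagner, S. Tavildar, P. Viswanath, "Rate region of the quadratic Gaussian two-encoder source-coding problem," *IEEE Trans. Inf. Theory* 54, 2008.
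7. D. Krithivasan, S. S. Pradhan, "Lattices for distributed source coding: jointly Gaussian sources and reconstruction of a linear function," *IEEE Trans. Inf. Theory* 55, 2009; arXiv:0707.3461.
8. A. B. Wagner, "On distributed compression of linear functions," *IEEE Trans. Inf. Theory* 57, 2011.
9. Y. Yang, Z. Xiong, "Distributed compression of linear functions: partial sum-rate tightness and gap to optimal sum-rate," *IEEE Trans. Inf. Theory* 60, 2014.
10. J. Wang, J. Chen, X. Wu, "On the sum rate of Gaussian multiterminal source coding: new proofs and results," *IEEE Trans. Inf. Theory* 56, 2010.
11. R. Eldan, J. Lehec, Y. Shenfeld, "Stability of the logarithmic Sobolev inequality via the Föllmer process," arXiv:1903.04522.
12. I. Csiszár, J. Körner, *Information Theory*, 2nd ed., Cambridge University Press, 2011, Problem 16.23.
13. C. Nair, Y. N. Wang, "On optimal weighted-sum rates for the modulo sum problem," *Proc. ISIT*, 2020.
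14. Y. Tsujino, S. Watanabe, "The condition for structured coding to improve random coding in the binary modulo-sum problem," arXiv:2606.25570.
15. L. Lovász, "Submodular functions and convexity," in *Mathematical Programming: The State of the Art*, Springer, 1983.
16. R. Ahlswede, T. S. Han, "On source coding with side information via a multiple-access channel and related problems in multi-user information theory," *IEEE Trans. Inf. Theory* 29, 1983.
17. J. Körner, K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory* 25, 1979.
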